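# One can hear an $A_k$ singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Martynchuk and Vũ Ngọc that the semiclassical spectrum determines the symplectic type of an $A_k$ singularity. The result holds for every $k$ and for arbitrary lower-order symbols. Outside one explicit resonant case, the spectrum determines the whole operator up to microlocal unitary equivalence; in the resonant case this can fail. In any dimension, under nonresonance conditions, the spectrum determines the quantum normal form at an $A_k$ minimum. The main step shows that one all-orders WKB period determines a second, complex one.

## 1. Introduction

### Setting

Let $P$ be the semiclassical Weyl quantization on $L^2(\mathbb R^n)$ of a real symbol $p\sim H+\hbar p_1+\cdots$ in a class $S(\mathfrak m)$, $\mathfrak m\ge1$, with $H+i$ elliptic [DS]. We assume that, for some $\delta>0$, the set $H^{-1}([-2\delta,2\delta])$ is compact and contains exactly one critical point, the origin. We assume that this point has type $A_{k-1}$ with $k\ge3$: in smooth local coordinates,
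$$H=\pm z_1^k\pm z_2^2\pm\dots\pm z_{2n}^2 .$$
Level sets may be disconnected. We write $\ell=k/2$ and $\mu=\frac12+\frac1k$.

Two such operators $P,\tilde P$ on $L^2(\mathbb R^n)$ are *isospectral* if there is a bijection between two sets of their eigenvalues, counted with multiplicity and including all those in $(-\delta,\delta)$, which moves eigenvalues uniformly by $O(\hbar^\infty)$.

### Previous results

- For $n=1$ and Morse symbols, Vũ Ngọc [Vu] proved under generic assumptions that the spectrum determines $H$ up to symplectomorphism.
- At a nondegenerate nonresonant minimum, Guillemin, Paul and Uribe [GPU] proved that the spectrum determines the quantum Birkhoff normal form. This followed work of Guillemin [G] and Zelditch [Z].
- For $-\hbar^2\partial_x^2+V(x)$ with a single well of finite order, Colin de Verdière [C3] recovered the Taylor series of $V$ up to reflection. His proof uses the exact form of the operator, which canonical transformations destroy.
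- Martynchuk and Vũ Ngọc [MV] classified $A_{k-1}$ germs symplectically for $n=1$. They showed that the action does not determine a well $\xi^2+x^{2\ell}$ with $\ell\ge2$, and conjectured that the spectrum nevertheless determines all the invariants [MV, §5].

To my knowledge the conjecture was open even for $k=4$. Actions can also miss invariants at saddles: for $H=x^4+\xi^4-\xi^2$ and the form $(1+\epsilon x)\,d\xi\wedge dx$, they are all independent of $\epsilon$.

### Results

**Theorem A.** *Let $n=1$. If $P$ and $\tilde P$ are isospectral, there is a germ of a smooth symplectomorphism $\kappa$ of $(\mathbb R^2,0)$ with $\tilde H\circ\kappa=H$. If $H$ and $\tilde H$ are analytic near $0$, then $\kappa$ can be chosen analytic.*

The conjecture is the case $p=H$, $\tilde p=\tilde H$.

Call a formal series *reduced* if it contains no power $x^m$ with $k\mid m+1$. For $n=1$, we show in §2 that $P$ is unitarily equivalent to an operator whose symbol has Taylor series
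$$c\,\big(\xi^2+V(x,\hbar)\big),\qquad V\text{ reduced},\quad V(x,0)=\pm x^k+O(x^{k+1}),\quad c\neq0, \tag{1}$$
with the sign $+$ if $k$ is odd. Call $V$ *exceptional* if $4\mid k$, the sign is $+$, and
$$\partial_\hbar V(x,0)=v+\alpha x^{\ell-1}+O(x^\ell)\qquad\text{with }\alpha\in\ell\mathbb Z\setminus\{0\}.$$

**Theorem B.** *Let $n=1$, and suppose that $P$ has a non-exceptional normal form. This holds if $p_1=0$, if $4\nmid k$, or if the origin is not an extremum. If $\tilde P$ is isospectral to $P$, there is a unitary Fourier integral operator $U$ such that the symbols of $U^*\tilde PU$ and $P$ agree modulo $O(\hbar^\infty)$ on a fixed neighbourhood of the origin.*

*For every $k$ divisible by $4$, there is an exactly isospectral exceptional pair for which this conclusion fails.*

Now let $n\ge2$ and let the origin be a local minimum. The linearized flow has $n-1$ nonzero frequencies. Call the minimum *nonresonant* if they are rationally independent. The normal form is then
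$$c\,\big(-\hbar^2\partial_x^2+V(x,\hat I_1,\dots,\hat I_{n-1},\hbar)\big),\qquad V=x^k+\omega\cdot I+v\hbar+\cdots. \tag{2}$$
Here $V$ is reduced, $\hat I_j=\frac12(-\hbar^2\partial_{y_j}^2+y_j^2)$, and $0<\omega_1<\dots<\omega_{n-1}$.

**Theorem C.** *Let $P,\tilde P$ be isospectral, with nonresonant minima. Suppose that $V(x,0,\hbar)$ is non-exceptional, as can be arranged if $p_1=0$. Then $\tilde c=c$ and $\tilde V(x,I,\hbar)=V(\pm x,I,\hbar)$. In particular, $H$ and $\tilde H$ are formally symplectomorphic.*

### Method

For even $k$, the spectral invariants have zero differential at $V=x^k$ in all odd directions, and no finite number of orders in $\hbar$ of the trace expansion recovers these directions (§6). We therefore use all orders at once. They determine an entire function, a cross-ratio of Wronskians. This function factors, and the zeros of one factor reveal a complex period which does detect the odd directions.

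The idea that one WKB period carries information about the others comes from Voros's resurgence theory [Vo]. The cross-ratio is a $Y$-function of the ODE/IM correspondence [DT, IMS]. We assume no resurgence or summability statement, and no analyticity of the symbols.

## 2. Normal forms and the formal heat trace

The following normal form quantizes that of [MV]; see also [C1].

**Proposition 1.** *The normal forms (1) and (2) exist. If $p_1=0$, one can take $\partial_\hbar V|_{\hbar=0}=0$.*

*Proof.* We conjugate by metaplectic operators and by operators $e^{iG^w/\hbar}$, where $G$ is a real compactly supported classical symbol with principal part $O(|z|^2)$. By Egorov's theorem, the latter act on Taylor series by $\exp(\frac i\hbar\operatorname{ad}G)$ in the Moyal algebra. By Borel's lemma it suffices to find $G$ formally.

Let $n=1$. After a linear change, $H=e(x,\xi)(\xi-g(x))^2+f(x)$, where $e(0)\ne0$ and $f$ vanishes to order exactly $k$. Give $x,\xi$ the weights $1,\ell$. A shear and a dilation yield $H=cH_0+{}$terms of higher weight, with $H_0=\xi^2\pm x^k$.

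Every weighted homogeneous polynomial is the sum of a bracket with $H_0$ and a reduced polynomial in $x$. Indeed, the brackets $\{H_0,x^{a+1}\xi^{b-1}\}$ lower the degree in $\xi$. Moreover, $x^{k-1+jk}$ is a combination of the terms $x^{k-1}\xi^bH_0^a$, which are multiples of $\{H_0,\xi^{b+1}H_0^a\}$.

Induction on the weight normalizes $H$. Induction on the power of $\hbar$ then normalizes the other terms.

For $n\ge2$, the quadratic part of $H$ is linearly equivalent to a positive combination of $\xi^2$ and the $I_j$. The usual Birkhoff procedure makes the symbol commute with the oscillator part. By nonresonance, the operator is then a series in the $\hat I_j$ and $\hbar$, with coefficients acting in $x$. Repeat the one-dimensional argument, treating the $\hat I_j$ as central parameters.

If $p_1=0$, no step creates a term of order exactly one in $\hbar$. ∎

### The formal heat trace

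For $f\in C_c^\infty(-\delta,\delta)$, the functional calculus [DS, Chs. 8–9] gives
$$\operatorname{Tr}f(P)\sim(2\pi\hbar)^{-n}\sum_{a}\hbar^a\sum_b\int d_{ab}(z)\,\big((-\partial)^bf\big)(H(z))\,dz .$$
Here the sums over $b$ are finite, and $e^{-tH}\sum\hbar^a t^bd_{ab}$ is the Moyal exponential of $-tp$. Every coefficient is an isospectral invariant.

Take $f(E)=\chi(E)e^{-tE}$, with $\chi=1$ near $0$, and let $t\to+i\infty$. Each coefficient becomes an oscillatory integral with one semi-quasihomogeneous critical point. Its asymptotic series is obtained by keeping the quasihomogeneous part of $H$ in the exponent, Taylor expanding everything else, and integrating term by term [AGV]. We call the resulting formal series $\mathcal Z_P(t,\hbar)$. Isospectral operators have the same $\mathcal Z_P$.

For $p=\xi^2+V$, integration in $\xi$ gives $\mathcal Z_P=(\hbar\sqrt{4\pi t})^{-1}\int K_V\,dx$, where
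$$K_V=e^{-tV}\sum_{j\ge0}\hbar^{2j}B_j,\qquad B_0=1,\quad B_1=-\tfrac16t^2V''+\tfrac1{12}t^3V'^2,\ \dots \tag{3}$$
This is the usual diagonal heat expansion. Each $B_j$ is $t^j$ times a polynomial in $tV',tV'',\dots$, with $2j$ derivatives in every monomial.

For even $k$ and $V\in\mathbb C[[x,\hbar]]$ with $V(x,0)=x^k+O(x^{k+1})$, write $K_V=e^{-tx^k}\sum c_{mab}\,x^m\hbar^at^b$ and define
$$Z_V=\sum c_{mab}\,M_m\,\hbar^at^{\,b-(m+1)/k},\qquad M_m=\int_{\mathbb R}x^me^{-x^k}dx .$$
Each monomial receives finitely many contributions. The series $Z_V$ is unchanged by the reflection $x\mapsto-x$.

We shall also use the following consequence of Mehler's formula, as in [G, GPU].

**Mehler rule.** Suppose that an operator is formally a series in oscillators $\hat I$, with linear term $\omega\cdot\hat I$. Its formal heat trace is computed by first treating $I$ as a parameter. One then replaces $I^\gamma e^{-t\omega\cdot I}$ by the Laurent series at $t\hbar=0$ of
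$$\sum_{m\ge0}\big(\hbar(m+\tfrac12)\big)^\gamma e^{-t\hbar\omega\cdot(m+\frac12)}=(-t^{-1}\partial_\omega)^\gamma\prod_j\frac1{2\sinh(t\hbar\omega_j/2)} .$$

The core of the paper is a statement about formal series.

**Theorem D.** *Let $k\ge4$ be even. Let $V,W\in\mathbb C[[x,\hbar]]$ be reduced and equal to $x^k+O(x^{k+1})$ at $\hbar=0$. If $Z_V=Z_W$, then after possibly reflecting $W$ we have $V(x,0)=W(x,0)$, and $V=W$ unless both are exceptional.*

### First reductions

Put $v=\partial_\hbar V(0,0)$ and give $x,\hbar,t$ the weights $1,k,-k$. The lowest-weight part of $Z_V$ is $M_0e^{-vt\hbar}t^{-1/k}$. So $v$ is the same for $V$ and $W$. Subtracting $v\hbar$, we assume $v=0$ in the proof of Theorem D.

If $V\ne W$, the *first monomial* $Cx^m\hbar^a$ of $V-W$ is the one with least $a$, and then least $m$. By (3), the first term of $\int(K_V-K_W)\,dx$ is
$$-C\hbar^a\,t\int x^me^{-tx^k}dx. \tag{4}$$
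Hence:

**(Z1)** *The first monomial has $m$ odd.*

Let $\nu\ge1$ be the smaller of the vanishing orders of $\partial_\hbar V(x,0)$ and $\partial_\hbar W(x,0)$. Suppose that $\nu\le\ell-1$, and let $\alpha,\tilde\alpha$ be their coefficients of $x^\nu$. Use the weights $1,k-\nu,-k$. In the lowest-weight part of $Z_V$, the coefficient of $\hbar$ is proportional to $\alpha M_\nu$. The coefficient of $\hbar^2$ is a nonzero multiple of $\alpha^2M_{2\nu}$, plus a term independent of $V$. Hence:

**(Z2)** *If $\nu\le\ell-1$, then $\tilde\alpha=\alpha$ for even $\nu$, and $\tilde\alpha=\pm\alpha$ for odd $\nu$.*

We treat $\nu\ge\ell-1$ in §3 and $\nu\le\ell-2$ in §4. The original conjecture does not need §4.

## 3. Proof of Theorem D when $\nu\ge\ell-1$

### 3.1. Two formal periods

Give $x,E,\hbar$ the weights $1,k,\ell+1$. Then $V-E$ has the form
$$Q_0+\text{terms of weight}>k,\qquad Q_0=x^k+\alpha\hbar x^{\ell-1}-E,$$
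possibly with $\alpha=0$, and similarly for $W-E$. For any series $F(x,E,\hbar)$ of this form, put
$$q_F=r^{-k}F(rs,\,r^k,\,r^{\ell+1}h)\in\mathbb C[s,h][[r]].$$
At $r=h=0$ this equals $q_0=s^k-1$.

Let $\zeta=e^{2\pi i/k}$, $z(s)=\int_0^s\sqrt{1-u^k}\,du$ and $R=z(1)$. The inverse function $s(z)$ solves $s'=(1-s^k)^{-1/2}$, so its Taylor coefficients are nonnegative. By Pringsheim's theorem it is holomorphic on $|z|<R$, with $|s|<1$ there. It is continuous on the closed disc, and $s(R\zeta^j)=\zeta^j$.

For $j=0,1$, the chord from $R\zeta^j$ to $-R$ maps to an arc $\Gamma_j$ from $\zeta^j$ to $-1$. Let $\gamma_j$ be a tight loop around $\Gamma_j$, with a branch of $\sqrt{q_0}$ on it. Deforming $\Gamma_j$ to two radii gives
$$\oint_{\gamma_j}\frac{s^m\,ds}{\sqrt{q_0}}=\pm2i\big(\zeta^{j(m+1)}+(-1)^m\big)\int_0^1\frac{s^m\,ds}{\sqrt{1-s^k}} . \tag{5}$$

The Riccati equation
$$w^2+h\,\partial_sw=q \tag{6}$$
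with $q=q_F$ has a unique formal solution in $r,h$ starting with $\sqrt{q_0}$. Define
$$\Pi_j(F)=\oint_{\gamma_j}w\,ds\in\mathbb C[[r,h]].$$

**Lemma 2.** *If $Z_V=Z_W$, then $\Pi_0(V-E)=\Pi_0(W-E)$, for either branch.*

*Proof.* The formal solutions of $w^2+\hbar w'=V-E$ are $\pm w_{\rm o}-\frac\hbar2w_{\rm o}'/w_{\rm o}$. Here $w_{\rm o}$ is an *odd expression*: its $\hbar$-coefficients are finite sums of odd powers of $\sqrt{V-E}$ times polynomials in $V',V'',\dots$. The period of $w_{\rm o}'/w_{\rm o}$ is independent of $V$.

Differentiating the Riccati equation in $E$ gives, for the plus sign,
$$\partial_Ew+\hbar\Big(\frac{\partial_Ew}{2w_{\rm o}}\Big)'=-\frac1{2w_{\rm o}} .$$
Now $1/(2\hbar w_{\rm o})$ is the formal diagonal resolvent, which is the termwise Laplace transform of the formal diagonal heat kernel [GD]. Writing $K_V=e^{-tV}\sum_bK_bt^b$, this says
$$-\frac1{2w_{\rm o}}=\sum_bK_b\,\partial_E^{\,b+1}\sqrt{V-E}.$$
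The operator $\partial_E$ is bijective on odd expressions and commutes with $\partial_x$. Taking odd parts, we get $w_{\rm o}=\sum_bK_b\partial_E^b\sqrt{V-E}$ modulo the $x$-derivative of an odd expression. Expanding around $x^k$ gives
$$\oint w_{\rm o}\,dx=\sum c_{mab}\,\hbar^a\,\partial_E^b\oint x^m\sqrt{x^k-E}\,dx .$$
By the beta integral, this series is obtained from $Z_V$ by the linear substitution $t^{-\rho}\mapsto\pm i\sqrt\pi\,E^{\rho+1/2}/\Gamma(\rho+\frac32)$. ∎

Next we reduce to polynomial potentials by a formal Liouville transformation, as in [AKT].

**Lemma 3.** *There is a series $Q_V=x^k+\sum_{j\le k-2}A_j(E,\hbar)x^j$, equal to $Q_0$ up to terms of higher weight, such that $\Pi_j(Q_V)=\Pi_j(V-E)$ for $j=0,1$.*

*Proof.* Seek $\phi(x,E,\hbar)=x+{}$terms of higher weight, with
$$V-E=\phi'^2\,Q_V(\phi,E,\hbar)-\tfrac12\hbar^2\{\phi;x\},$$
where $\{\phi;x\}$ is the Schwarzian derivative. At each weight, the new terms $f$ of $\phi$ and $g$ of $Q_V$ enter through
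$$2Q_0f'+Q_0'f-\tfrac12\hbar^2f'''+g.$$
For $f=x^j$, the first three terms have leading term $(2j+k)x^{j+k-1}$ in $x$. So polynomial division solves the equation with $\deg_xg\le k-2$.

If $w$ solves the Riccati equation for $Q_V$, then $\phi'\,w(\phi)-\frac\hbar2\phi''/\phi'$ solves it for $V-E$. In the scaled variables $\phi=s+O(r)$, so the periods agree. ∎

### 3.2. WKB with exponential accuracy

Let $\mathcal N$ be a small neighbourhood of $q_0$ among the polynomials $s^k+\sum_{j\le k-2}a_js^j$. Consider $h^2\psi''=q\psi$ with $q\in\mathcal N$.

A piecewise smooth path $s(\cdot)$ avoiding the zeros of $q_0$ is *progressive* for the direction $\theta$ if, for a continuous branch and some $c>0$,
$$\operatorname{Re}\big(e^{-i\theta}\sqrt{q_0}\,\dot s\big)\ge c\,\big|\sqrt{q_0}\,\dot s\big| .$$
We use two standard consequences of the Liouville–Green theorem [O, Ch. 6, §11]. They hold uniformly for $q\in\mathcal N$ and small $h$ with $\arg h$ near $\theta$.

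**(LG1)** Suppose that a progressive path comes from infinity along a ray, and that $\psi\ne0$ decays on this ray. Then $\psi$ has no zeros, and $h\psi'/\psi=\sqrt q+O(h)$, in a fixed complex neighbourhood of each compact portion of the path.

**(LG2)** No nonzero solution vanishes at both ends of a fixed compact progressive path.

**Lemma 4.** *Let $\Delta'\Subset\Delta$ be concentric discs, with $q_0\ne0$ on $\overline\Delta$. Put*
$$w^{(0)}=\sqrt q,\qquad w^{(j+1)}=\big(q-h\,\partial_sw^{(j)}\big)^{1/2}.$$
*There are $c,C>0$ such that the following hold for all $N\ge1$, $q\in\mathcal N$ and $|h|\le c/N$.*

*(a) On $\Delta'$, the function $w^{(N)}$ is holomorphic in $(s,q,h)$ and bounded by $C$. Its Taylor series in $h$ agrees with the formal solution of (6) through order $N$.*

*(b) If $w$ solves (6) on $\Delta$ and $|w-\sqrt q|\le\frac12|\sqrt q|$, then $|w-w^{(N)}|\le C(N|h|/c)^N$ on $\Delta'$.*

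*Proof.* Shrink $\Delta$ to $\Delta'$ in $N$ equal steps. By Cauchy's estimate, $h\partial_s$ has norm $O(N|h|)$ from one disc to the next. For small $c$, induction gives $|w^{(j)}-\sqrt q|\le\frac12|\sqrt q|$ on the $j$-th disc. The identity
$$(w-w^{(j+1)})(w+w^{(j+1)})=-h\,\partial_s(w-w^{(j)})$$
gives (b). Applied to the formal solution, it completes (a). ∎

Put $\Pi_j^{(N)}(q,h)=\oint_{\gamma_j}w^{(N)}ds$.

**Lemma 5.** *Let $j\in\{0,1\}$, and let $h$ be small with $\arg h$ near $j\pi/k$ modulo $\pi$. Let $\psi_+$ and $\psi_-$ decay along $\zeta^j\mathbb R_+$ and $\mathbb R_-$ respectively. Let $s_1,s_2$ be the images of two points of the $z$-disc on opposite sides of the $j$-th chord.*

*Then (LG1) holds for both solutions at $s_1$ and $s_2$, with the branch for which they grow away from $\Gamma_j$. With this branch and a suitable orientation of $\gamma_j$,*
$$\frac{\psi_+(s_2)\psi_-(s_1)}{\psi_+(s_1)\psi_-(s_2)}=e^{\Phi_j/h},\qquad |\Phi_j-\Pi_j^{(N)}|\le C(N|h|/c)^N\quad\text{for }|h|\le c/N,$$
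*where $\Phi_j(q,h)$ is holomorphic. The Wronskian of $\psi_+$ and $\psi_-$ is a nowhere vanishing multiple of $e^{\Phi_j/h}-1$.*

*Proof.* Let $\theta\equiv j\pi/k$ modulo $\pi$. Since $\sqrt{q_0}\,ds=\pm i\,dz$, the real part of $e^{-i\theta}\int\sqrt{q_0}\,ds$ is constant on $\Gamma_j$.

Let $s_*$ be an endpoint of $\Gamma_j$. On the ray $s_*(1,\infty)$, the form $e^{-i\theta}\sqrt{q_0}\,ds$ has argument $\pm j\pi/k$ modulo $\pi$. So this ray is progressive.

Near $s_*$, choose a holomorphic coordinate $\varsigma$ such that $e^{-i\theta}\int_{s_*}^s\sqrt{q_0}=-\varsigma^{3/2}$ and $\Gamma_j$ is the negative axis. The chord meets the radius at angle $j\pi/k$. Hence the outer ray leaves $s_*$ with $|\arg\varsigma|=2j\pi/3k<\pi/3$.

Starting from this ray, we can pass around $s_*$ on either side, with $\operatorname{Re}\varsigma^{3/2}$ strictly decreasing, to a point close to $\Gamma_j$. From there we follow a straight $z$-segment away from the chord to $s_1$ or $s_2$. This gives four progressive paths.

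Their finite parts form a loop homotopic to $\gamma_j$. Define $\Phi_j$ by integrating $h\psi_+'/\psi_+$ over the half around $\zeta^j$ and $h\psi_-'/\psi_-$ over the other half. The estimate follows from (LG1) and Lemma 4.

Finally, let $\chi$ be the solution with $\chi(s_1)=0$ and $\chi'(s_1)=1$. Then
$$(\psi_+\psi_-'-\psi_+'\psi_-)\,\chi(s_2)=\psi_+(s_1)\psi_-(s_2)-\psi_+(s_2)\psi_-(s_1).$$
By (LG2), applied to the $z$-segment from $s_1$ to $s_2$, we have $\chi(s_2)\neq0$. ∎

In particular, the formal period is the asymptotic series of $\Phi_j$, uniformly on $\mathcal N$.

We shall substitute the formal series $q_{Q_V}$ into holomorphic functions of $q\in\mathcal N$. For small $h$, Cauchy's estimates bound each $r$-coefficient of the result by a constant times the supremum over $\mathcal N$. Thus uniform estimates on $\mathcal N$ pass to every coefficient.

### 3.3. An entire function determined by the real period

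Let $\beta=2\pi/(k+2)$, and consider
$$\psi''=\Big(y^k+\sum_{j\le k-2}a_jy^j\Big)\psi .$$
Sibuya [Si, Thm. 6.1] constructed nonzero solutions $\psi_j$, entire in $(y,\mathbf a)$, which decay for $|\arg y-j\beta|<\beta/2$. Write $[j,j']$ for the Wronskian of $\psi_j$ and $\psi_{j'}$. The Wronskians $[j,j+1]$ never vanish and do not depend on $a_0$; see also [Sh, §§2–3].

For bounded $a_1,\dots,a_{k-2}$, we have
$$\log|[j,j']|\le C(1+|a_0|)^\mu. \tag{7}$$
This follows from the Liouville–Green formula on the central rays for $|y|\ge C(1+|a_0|)^{1/k}$, and Gronwall's inequality inside that radius.

Define the entire function
$$X(\mathbf a)=\frac{[0,\ell+2]\,[\ell+1,1]}{[0,1]\,[\ell+1,\ell+2]} .$$
Let $\mathbf a_V(\lambda,\epsilon)\in\mathbb C[\lambda][[\epsilon]]^{k-1}$ be the lower coefficients of the polynomial $\epsilon^{-k}Q_V(\epsilon y,\epsilon^k\lambda,\epsilon^{\ell+1})$. Put $X_V=X(\mathbf a_V)$.

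By (7) and Cauchy's estimates, each $\epsilon$-coefficient of $X_V$ is entire in $\lambda$ and is $O(e^{C|\lambda|^\mu})$. The substitution
$$y=\lambda^{1/k}s,\qquad r=\epsilon\lambda^{1/k},\qquad h=\lambda^{-\mu}$$
turns the differential equation into $h^2\psi''=q_{Q_V}\psi$.

**Proposition 6.** $X_V=X_W$.

*Proof.* First let $\lambda\to+\infty$, and put $N=\lfloor c/2|h|\rfloor$. Apply Lemma 5 with $j=0$, $\psi_+=\psi_0$ and $\psi_-=\psi_{\ell+1}$. Take $s_1=\eta e^{i\beta}$ and $s_2=-s_1$, with $\eta>0$ small.

The rays $s=\pm ue^{i\beta}$ are progressive all the way to $0$, since on them $q_0\,ds^2=(u^k-e^{2i\beta})\,du^2$. Hence (LG1) holds for $\psi_1$ at $s_1$ and for $\psi_{\ell+2}$ at $s_2$. These solutions grow towards $\Gamma_0$, so their branch is opposite to that of $\psi_\pm$.

Put $w_j=h\psi_j'/\psi_j$. Evaluating the Wronskians at $s_1$ and $s_2$ gives
$$X=e^{\Phi_0/h}\cdot\frac{w_1-w_{\ell+1}}{w_1-w_0}(s_1)\cdot\frac{w_{\ell+2}-w_0}{w_{\ell+2}-w_{\ell+1}}(s_2).$$
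The denominators are bounded away from zero. By Lemma 4(b), $w_0-w_{\ell+1}=O(2^{-N})$ at both points. So both fractions are $1+O(2^{-N})$.

The period $\oint_{\gamma_0}\sqrt{q_0}\,ds$ is imaginary and $h$ is real. By shrinking $\mathcal N$ we make $|\operatorname{Re}\Phi_0|$ as small as we wish. Therefore, uniformly on $\mathcal N$,
$$X=\exp\big(\Pi_0^{(N)}/h\big)+O(e^{-c'/|h|}). \tag{8}$$

Now let $\arg\lambda=k\beta=\pi/\mu$, so that $h<0$. In the $s$-plane, $\psi_1$ and $\psi_{\ell+2}$ decay along $\pm\mathbb R_+$, while $\psi_0$ and $\psi_{\ell+1}$ decay along $\pm e^{-i\beta}\mathbb R_+$. The formula for $X$ is symmetric under the exchange of these two pairs. Thus (8) holds on this ray too, for an appropriate branch and orientation.

Consider any $r$-coefficient of
$$\Pi_0^{(N)}(q_{Q_V},h)-\Pi_0^{(N)}(q_{Q_W},h).$$
It is holomorphic on the whole disc $|h|\le c/N$ and bounded independently of large $N$. By Lemmas 2, 3 and 4(a), it vanishes to order $N$ at $h=0$. By Schwarz's lemma, it is $O(2^{-N})$ for $|h|\le c/2N$.

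After substitution, the exponents in (8) have $r$-coefficients $O(1/|h|)$, and their real parts at $r=0$ are bounded. So every $\epsilon$-coefficient $Y$ of $X_V-X_W$ is $O(e^{-c''|\lambda|^\mu})$ on both rays.

As a function of $\lambda^\mu$, the coefficient $Y$ has exponential type in the upper half-plane and decays exponentially on the real axis. By Carlson's theorem [T, §5.8], $Y=0$. ∎

### 3.4. The zeros give the complex period

Let $D=[1,\ell+1]$. The reflection $y\mapsto-y$ shifts indices by $\ell+1$. Hence $X(\mathbf a)$ is a nowhere vanishing multiple of $D(\mathbf a)D(\check{\mathbf a})$, where $\check{\mathbf a}$ corresponds to the reflected potential.

Take $\arg\lambda$ near $-\beta$, so that $\arg h$ is near $\pi/k$. For $\arg\lambda=-\beta$, the rays $\zeta\mathbb R_+$ and $\mathbb R_-$ of the $s$-plane have $\arg y=\beta+\beta/k$ and $\arg y=\pi-\beta/k$. Thus Lemma 5 applies with $j=1$, $\psi_+=\psi_1$ and $\psi_-=\psi_{\ell+1}$. It shows that $D(\mathbf a_V)$ is an invertible multiple of $e^{\Psi_V}-1$, where
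$$\Psi_V(\lambda,\epsilon)=h^{-1}\Phi_1(q_{Q_V},h).$$

The $\epsilon$-coefficients of $\Psi_V$ are holomorphic in a sector. They have asymptotic series in decreasing powers of $\lambda^{1/k}$, given by $h^{-1}\Pi_1(V-E)$. In particular $\Psi_V(\lambda,0)=A\lambda^\mu+O(1)$, where $A\ne0$ and $A\lambda^\mu$ is imaginary on the central ray.

By Rouché's theorem, $\Psi_V(\lambda,0)=2\pi in$ has a simple root for all large integers $n$ of one sign. It extends to a formal root $\lambda_n(\epsilon)$ of $\Psi_V=2\pi in$. We have $|\lambda_n(0)|\asymp|n|^{1/\mu}$, and implicit differentiation bounds each coefficient of $\lambda_n$ by a power of $|n|$.

By Proposition 6, $\lambda_n(\epsilon)$ is a root of $D(\mathbf a_W)D(\check{\mathbf a}_W)$. Since $\mathbb C[[\epsilon]]$ is a domain, it is a root of one factor. After possibly reflecting $W$ and $Q_W$, infinitely many $\lambda_n$ are roots of $D(\mathbf a_W)$. For these $n$,
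$$(\Psi_V-\Psi_W)(\lambda_n(\epsilon),\epsilon)\in2\pi i\mathbb Z .$$
At $\epsilon=0$, the difference $\Psi_V-\Psi_W$ has a finite limit as $\lambda\to\infty$. So the displayed value is eventually a constant $2\pi iM$.

Write $\Psi_V-\Psi_W-2\pi iM=\sum_j\epsilon^jF_j(\lambda)$. Suppose that $F_0,\dots,F_{J-1}$ have zero asymptotic series. Then so do their derivatives, and the coefficient of $\epsilon^J$ gives $F_J(\lambda_n(0))=O(|n|^{-\infty})$. Hence $F_J$ has zero asymptotic series too. By induction,
$$\Pi_1(V-E)-\Pi_1(W-E)=2\pi iMh. \tag{9}$$

Suppose that $V\ne W$, with first monomial $Cx^m\hbar^a$. Subtracting the two Riccati equations shows that the first term on the left of (9) is
$$\frac C2\,h^a\,r^{\,m+a(\ell+1)-k}\oint_{\gamma_1}\frac{s^m\,ds}{\sqrt{q_0}} .$$
By (Z1), $m$ is odd. Since $V$ and $W$ are reduced, $k\nmid m+1$. So the integral is nonzero by (5).

Comparison with (9) forces $a=1$ and $m=\ell-1$. Thus $V(x,0)=W(x,0)$, and $\ell$ is even. By (Z2), $\tilde\alpha=-\alpha$, so $C=2\alpha\ne0$. By (5), the integral equals $\pm2\pi i/\ell$. Therefore $\alpha=\pm M\ell$, and both series are exceptional. ∎

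## 4. Proof of Theorem D when $\nu\le\ell-2$

In this case the subprincipal term splits off nondegenerate wells. We recover $V$ from one of them.

By (Z2), after a reflection we have $\tilde\alpha=\alpha\ne0$. Put $d=\ell-1-\nu\ge1$ and substitute
$$x=\epsilon y,\qquad t=\epsilon^{-k}\tau,\qquad\hbar=-\epsilon^{k-\nu}/\alpha .$$
Then $K_V$ becomes the expression (3) with time $\tau$, Planck constant $h=-\epsilon^d/\alpha$ and potential
$$U_V=\epsilon^{-k}V\in\mathbb C[y][[\epsilon]],\qquad U_V|_{\epsilon=0}=U_0=y^k-y^\nu .$$
Hence $K_V=e^{-\tau U_0}\sum_j\epsilon^jA_j^V(y,\tau)$, with polynomials $A_j^V$.

For the weights $1,k-\nu,-k$, each homogeneous part of $K_V$ is a polynomial times $e^{-t(x^k+\alpha\hbar x^\nu)}$. Its integral over $\mathbb R$ is entire in $\hbar$, and its Taylor series is the corresponding homogeneous part of $Z_V$. So $Z_V=Z_W$ gives the exact identities
$$\int_{\mathbb R}e^{-\tau U_0}A_j^V\,dy=\int_{\mathbb R}e^{-\tau U_0}A_j^W\,dy\qquad(\tau>0).$$

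The minimum $u_*<0$ of $U_0$ is attained nondegenerately at a point $y_*>0$, and also at $-y_*$ if $\nu$ is even. For a minimum point $b$, let $L_b^V\in\mathbb C((1/\tau))[[\epsilon]]$ be its contribution to $e^{\tau u_*}(4\pi\tau)^{-1/2}\int K_V\,dy$ in Laplace's method, as $\tau\to+\infty$. Then
$$\sum_bL_b^V=\sum_bL_b^W. \tag{10}$$

**Lemma 7.** *After possibly reflecting $W$, we have $L_{y_*}^V-L_{y_*}^W\in\mathbb C[\tau][[\epsilon]]$.*

*Proof.* Recentre $U_V$ at its formal critical point near $b$. The quantum Birkhoff normal form at a nondegenerate minimum and the Mehler rule give
$$L_b^V=e^{-\tau g_b}\cdot h\sum_{n\ge0}e^{-\sigma e_b(n,\epsilon)},\qquad\sigma=h\tau . \tag{11}$$
Here $g_b\in\epsilon\mathbb C[\epsilon]$ collects the terms of degree less than $d$ of the critical value minus $u_*$. Also $e_b\in\mathbb C[n][[\epsilon]]$, with $e_b(n,0)=n\sqrt{2U_0''(y_*)}+\text{const}$. The sum is taken for each $\epsilon$-coefficient and then expanded at $\sigma=0$.

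The identity behind (11) is polynomial in the higher Taylor coefficients of the potential, the frequency and its inverse. It therefore holds for our formal complex coefficients.

The second factor in (11) lies in the ring $\mathcal R$ of series $\sum c_{aj}\epsilon^a\tau^j$ with $a\ge0$ and $a\ge dj$. This ring embeds in $\mathbb C((\sigma))[[\epsilon]]$. For the valuation $a-dj$, the derivation $\partial_\tau$ raises valuations by at least $d$.

Exponentials $e^{-\tau g}$ with distinct such $g$ are linearly independent over $\mathcal R$. To see this, take a shortest relation $\sum e^{-\tau g_j}G_j=0$, differentiate it, and eliminate one term. Minimality gives
$$(g_1-g_2)G_1G_2=G_1'G_2-G_1G_2'.$$
This is impossible, because $g_1-g_2$ has valuation less than $d$.

So (10) holds separately for each value of $g$, as an identity between sums $\sum_{b,n}e^{-\sigma e_b(n,\epsilon)}$. Their $\epsilon$-coefficients are meromorphic in $\sigma$, so the identity holds for all $\sigma>0$.

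Letting $\sigma\to\infty$ separates the finitely many terms having a given value of $e_b(n,0)$. The power sums of the corresponding series $e_b(n,\epsilon)$ then agree on the two sides. Hence the multisets $\{e_b(n,\epsilon)\}$ agree.

It follows that there are a minimum point $b$ and an integer $M$ such that $g_{y_*}^V=g_b^W$ and
$$e_{y_*}^V(n,\epsilon)=e_b^W(n+M,\epsilon)$$
for infinitely many $n$. By polynomial dependence, this holds for all $n$. If $b=-y_*$, then $\nu$ is even and we reflect $W$. The two sums (11) now differ by finitely many terms, each of which lies in $\mathbb C[\tau][[\epsilon]]$. ∎

Suppose that $V\ne W$, and write $U_V-U_W=\epsilon^jG'(y)+O(\epsilon^{j+1})$, where $G\ne0$ is a polynomial with $G(0)=0$. Since $V$ and $W$ are reduced, no exponent occurring in $G$ is divisible by $k$.

The $\epsilon^j$-coefficient of $L_{y_*}^V-L_{y_*}^W$ is a nonzero constant times the Laplace series at $y_*$ of
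$$\tau^{1/2}\int e^{-\tau(U_0-u_*)}G'\,dy.$$
This series lies in $\mathbb C[[1/\tau]]$, so by Lemma 7 it is constant. In the Morse coordinate defined by $U_0(y(z))=u_*+z^2$ and $y(0)=y_*$, this means that
$$G(y(z))-G(y(-z))=2Cz \tag{12}$$
for some constant $C$.

All nonzero critical values of $U_0$ have modulus $|u_*|$. So $y(z)$ continues along the imaginary axis, where $y(-z)=\overline{y(z)}$. It stays in the sector $|\arg y|<\pi/k$, because $U_0$ is nonreal on the boundary rays. Hence $\arg y(z)\to\pm\pi/k$ as $z\to i\infty$.

Consider the real Laurent series at infinity
$$\Lambda(y)=(U_0-u_*)^{1/2}=y^\ell-\tfrac12y^{\nu-\ell}+\cdots .$$
We have $\Lambda(y(z))=\pm z$, and by conjugation $\Lambda(\overline{y(z)})=\mp z$. By (12), the series $G\mp C\Lambda$ takes equal values at $y(z)$ and $\overline{y(z)}$. If it is nonzero, its leading exponent must therefore be divisible by $k$.

But if $G\mp Cy^\ell\ne0$, the leading exponent is $\ell$ or an exponent of $G$. Otherwise $C\ne0$, and the leading exponent is $\nu-\ell$. None of these is divisible by $k$. This contradiction shows that $V=W$, and completes the proof of Theorem D. ∎

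## 5. Proofs of Theorems A, B and C

### 5.1. Formal equivalence for $n=1$

Put both operators in the form (1). As $t\to+i\infty$, the leading term of $\hbar\mathcal Z_P$ has modulus $C_k|ct|^{-\mu}$. Its argument is $-\operatorname{sgn}(c)\,\frac\pi4$ for odd $k$, and $-\operatorname{sgn}(c)(\frac\pi4\pm\frac\pi{2k})$ for even $k$. So $k$, $c$ and the sign in (1) are spectrally determined. Divide both operators by $c$, and call their potentials $V$ and $W$.

*Odd $k$.* The oscillatory integral in (4) is a nonzero multiple of
$$e^{-i\pi(m+1)/2k}+(-1)^me^{i\pi(m+1)/2k}.$$
This vanishes only if $k\mid m+1$. Thus $V=W$.

*Even $k$, sign $+$.* Theorem D applies directly.

*Even $k$, sign $-$.* Let $\eta=e^{i\pi/k}$ and $V^\sharp(x,\hbar)=V(\eta x,\eta\hbar)$. The homogeneity of the $B_j$ gives $\int K_V\,dx=\eta\,Z_{V^\sharp}(t,\hbar/\eta)$. The coefficient of $\hbar x^{\ell-1}$ in $V^\sharp$ is imaginary, so $V^\sharp$ is not exceptional. Theorem D gives $V=W$ up to reflection.

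Reflection is implemented by a metaplectic operator. We may therefore assume that $H$ and $\tilde H$ have the same Taylor series. Under the hypothesis of Theorem B, we may assume this for the full symbols.

### 5.2. Flat remainders

**Lemma 8.** *Let $\Omega$ be a small neighbourhood of the origin, bounded by an orbit if the origin is an extremum. Let $g$ be smooth near $\overline\Omega$ and flat at $0$. For an extremum, assume that $g$ has mean zero on each orbit. Then $g=\{H,u\}$ near $\overline\Omega$, with $u$ smooth and flat at $0$.*

*Proof.* Choose coordinates in which $H=\xi^2\pm x^k$, and absorb the symplectic density into $g$. The equation becomes $Yu=g$, with $Y=2\xi\partial_x\mp kx^{k-1}\partial_\xi$.

Cut off $g$ and decompose it dyadically for the weighted dilations. For an extremum, use functions of $H$ as cutoffs. After rescaling, the $j$-th piece is supported in a fixed annulus, and all its $C^M$ norms decay faster than any power of $2^{-j}$.

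For an extremum, each piece has zero means, and we integrate along the closed orbits.

Otherwise, split each piece in two by a fixed partition of unity. One part is supported away from the incoming branches of $\{H=0\}$, and the other away from the outgoing branches. Solve for the first by $\int_{t<0}g\circ e^{tY}dt$, and for the second by $-\int_{t>0}g\circ e^{tY}dt$.

Forward orbits from the first support reach infinity in bounded time, as do backward orbits from the second. So these solutions are smooth and vanish near $0$. Outside a fixed ball they are locally functions of $H$, so their derivatives grow polynomially.

In either case, undoing the rescaling costs a fixed power of $2^j$ in each $C^M$ norm. The sum converges in $C^\infty$ to a flat solution. ∎

Suppose now that the origin is a minimum. On compact subsets of $(0,\delta)$, the spectrum is given modulo $O(\hbar^\infty)$ by Bohr–Sommerfeld conditions $S_\gamma(E,\hbar)\in2\pi\hbar\mathbb Z$, one for each component $\gamma$ of the level set [HR, C2]. The leading term of $\partial_ES_\gamma$ is the period $T_\gamma$. Write $S$ and $T$ for the component surrounding the minimum.

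**Lemma 9.** *For small $E>0$, $\partial_ES=\partial_E\tilde S$ to all orders in $\hbar$. In particular, $T=\tilde T$.*

*Proof.* We separate the components by frequency, as in [C3, Vu]. The period $T$ is $E^{\mu-1}$ times a positive smooth function of $E^{1/k}$. Hence $T'/T\to-\infty$ as $E\to0$, and similarly for $\tilde T$. The periods of all other components, for both operators, are smooth and positive at $E=0$. So, for small $E$ outside a discrete set, neither $T$ nor $\tilde T$ is an integer multiple of one of those periods.

By Poisson summation, the Bohr–Sommerfeld counting measure is
$$(2\pi\hbar)^{-1}\sum_\gamma\sum_{j\in\mathbb Z}\partial_ES_\gamma\;e^{ijS_\gamma/\hbar}.$$
Its $(\gamma,j)$ term has semiclassical frequency $jT_\gamma$. Microlocalize the two measures at such an energy and at the frequency $\min(T,\tilde T)$. Only the $j=1$ terms of the two wells can contribute.

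Isospectrality forces $T=\tilde T$ and $\partial_ES\,e^{iS/\hbar}=\partial_E\tilde S\,e^{i\tilde S/\hbar}+O(\hbar^\infty)$. Take absolute values, and extend by continuity. ∎

**Proof of Theorem A.** Since $\tilde H-H$ is flat and the singularity has finite multiplicity, the homotopy method gives a diffeomorphism $F$, infinitely tangent to the identity, with $\tilde H\circ F=H$. Write
$$F^*(d\xi\wedge dx)=(1+g)\,d\xi\wedge dx,$$
with $g$ flat. For a minimum, the equality $T=\tilde T$ says that $g$ has zero means.

By Lemma 8, $g\,d\xi\wedge dx=d(u\,dH)$ with $u$ flat. Moser's method with the primitive $u\,dH$ uses a flat vector field tangent to the levels of $H$. It corrects $F$ to a symplectomorphism $\kappa$, infinitely tangent to the identity, with $\tilde H\circ\kappa=H$.

For analytic germs, smooth equivalence implies analytic equivalence by the classification in [MV, §§3–4]. ∎

**Proof of Theorem B, positive part.** The isotopy $\kappa(tz)/t$ is generated by Hamiltonians flat at $0$. Cut them off and quantize their flow. After conjugation, $H=\tilde H$ near some $\overline\Omega$, and the full symbols still have the same Taylor series.

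Suppose that $\tilde p-p=\hbar^jg+O(\hbar^{j+1})$ near $\overline\Omega$, with $j\ge1$. Then $g$ is flat. For a minimum,
$$\tilde S-S=-\hbar^j\oint_{H=E}g\,dt+O(\hbar^{j+1}).$$
By Lemma 9 the integral is independent of $E$, and by flatness it is zero.

In all cases, Lemma 8 gives $g=\{H,u_j\}$ with $u_j$ flat. Adding a cutoff of $\pm\hbar^{j-1}u_j$ to a generator $A$ removes $g$ under conjugation by $e^{iA^w}$, and preserves all Taylor series. Induction and Borel summation of $A$ finish the proof. ∎

### 5.3. The exceptional pairs

Let $\ell$ be even, and define $u(x)$ near $0$ by $x=u+u^2$. Choose a smooth function $w$ that equals $u^\ell$ near $0$, is positive elsewhere, and is constant near infinity. Put $A=\hbar\partial_x+w$, and consider the Darboux pair
$$A^*A=-\hbar^2\partial_x^2+w^2-\hbar w',\qquad AA^*=-\hbar^2\partial_x^2+w^2+\hbar w' .$$
These operators are exceptional, with $\alpha=\mp\ell$. Neither of the functions $e^{\pm\int w/\hbar}$ lies in $L^2$, so $A$ and $A^*$ are injective. Hence the two operators are exactly isospectral.

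Suppose that a unitary Fourier integral operator conjugates them near the origin. Its canonical transformation $\kappa$ preserves $H=\xi^2+w^2$, and the subprincipal symbols satisfy $w'\circ\kappa=-w'+\{H,f\}$ for some $f$. In the Jacobian algebra $\mathbb R[x]/(x^{k-1})$, this forces $\kappa$ to act by $x\mapsto-x+\cdots$.

Let $\iota(u,\xi)=(-u,-\xi)$. By [MV, §2.2], $\kappa\circ\iota$ is isotopic to the identity through $H$-preserving maps. By [MV, §2.1], the form
$$d\xi\wedge dx-\iota^*(d\xi\wedge dx)=4u\,d\xi\wedge du$$
must then equal $dH\wedge df_1$ for some $f_1$. This is impossible, because $u\notin(\xi,u^{k-1})$. The proof of Theorem B is complete. ∎

### 5.4. Proof of Theorem C

For $m\in\mathbb R^{n-1}$, put
$$V_m(x,\hbar)=V\big(x,\hbar(m+\tfrac12),\hbar\big),\qquad v_m=v+\omega\cdot(m+\tfrac12).$$
With $\sigma=t\hbar$, the weights $1,k,-k$ give
$$Z_{V_m}=e^{-\sigma v_m}\sum_{j\ge1}t^{-j/k}z_j(\sigma,m),$$
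where the $z_j$ are polynomials and $z_1=M_0$. By the Mehler rule,
$$\hbar\sqrt{4\pi t}\;\mathcal Z_{P/c}=\sum_{j\ge1}t^{-j/k}\sum_{m\in\mathbb N^{n-1}}e^{-\sigma v_m}z_j(\sigma,m).$$
The inner sums are meromorphic in $\sigma$, so their Laurent series determine them for $\sigma>0$.

The leading term of $\mathcal Z_P$ at fixed $\sigma$ therefore determines $k$ and the function $c^{-\mu}\sum_me^{-c\sigma v_m}$. Letting $\sigma\to\infty$, we recover $c$, $\omega$ and $v$.

By nonresonance, the $v_m$ are distinct for $m\in\mathbb N^{n-1}$. So the inner sums determine $z_j(\sigma,m)$ for each such $m$, and hence, by polynomiality, for all real $m$. Thus $Z_{V_m}=Z_{\tilde V_m}$ for all $m\in\mathbb R^{n-1}$.

Being non-exceptional is an open condition on $m$, and it holds at $m=(-\frac12,\dots,-\frac12)$. For $m$ in an open set, Theorem D gives $\tilde V_m(x,\hbar)=V_m(\pm x,\hbar)$. The product
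$$\big(\tilde V(x,I,\hbar)-V(x,I,\hbar)\big)\big(\tilde V(x,I,\hbar)-V(-x,I,\hbar)\big)$$
vanishes under all the corresponding substitutions $I=\hbar(m+\frac12)$, so it is zero. Hence one of its factors is zero. ∎

## 6. Two remarks on sharpness

**All orders of the heat trace are needed.** Let $k$ be even and let $N$ be given. Take a large odd $M$ with $k\nmid M+1$, and start from $V=x^k+x^M$. Every term of $Z_V-Z_{x^k}$ is a multiple of $\hbar^at^{1-(m+1)/k}$, with $m$ even and $m\ge M-a(\ell+1)$. For $a<N$ we have $m>k$, and by (4) these terms can be cancelled successively by adding multiples of $\hbar^ax^m$ to $V$. We obtain $Z_V\equiv Z_{x^k}$ modulo $\hbar^N$, although the two principal symbols are not symplectomorphic.

**Theorem A does not extend as stated to corank two.** Complex conjugation shows that the quantizations of $H(x,\xi)$ and $H(x,-\xi)$ are isospectral. Let the leading term of $H$ be a positive sextic form whose three roots in the upper half-plane form a scalene hyperbolic triangle. No element of $SL_2(\mathbb R)$ carries this triangle to its mirror image, so the two germs are not symplectomorphic. I do not know whether the spectrum determines corank-two germs when anti-symplectic maps are also allowed.
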